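# The Decidability Frontier of Second-order HyperLTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model-checking second-order HyperLTL is highly undecidable, even when set quantifiers are restricted to least fixed points. We determine where decidability ends. Fix a finite transition system and a finite set of ω-regular relations. Besides the prefix order, only these relations may compare executions that are quantified under a set quantifier. They partition the histories of the system into *clusters*. For the logic with nested fixed points and quantifiers over sets of histories, model-checking is decidable if and only if the clusters have bounded size. With unrestricted set quantifiers, it is decidable if and only if, in addition, the system has countably many traces. One algorithm handles all decidable cases.

As a consequence, an expansion of the full infinite tree by automatic relations has a decidable monadic second-order theory if and only if it is interpretable in the binary tree.

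## 1. Introduction

HyperLTL [CFK+14] extends LTL by quantifiers over the traces of a system, and its model-checking problem is decidable. It cannot express properties that speak about sets of traces, such as common knowledge. Let $\sim$ relate two traces that some agent cannot tell apart. Then $\psi$ is common knowledge on a trace $p$ if it holds throughout the least set that contains $p$ and is closed under $\sim$:

$$\varphi_{ck}(p)\;=\;\forall q.\ \big[\mathrm{lfp}\,X,x.\ x=p\,\vee\,\exists y.\,(y\in X\wedge y\sim x)\big](q)\to\psi(q).$$

To express such properties, Beutner, Finkbeiner, Frenkel and Metzger [BFFM23] introduced Hyper²LTL, which adds quantifiers over sets of traces, and gave a partial model-checking algorithm. Frenkel, Regaud and Zimmermann [FRZ26] then proved that model-checking is equivalent to truth in third-order arithmetic. Restricting the quantifiers to minimal or maximal sets does not help, and restricting them to least fixed points only lowers the problem to second-order arithmetic. The known decidable cases allow either a handful of quantifier prefixes [BFFM23] or only finitely many traces [FFR26].

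This leaves the question that motivated these fragments: when *can* second-order hyperproperties be model-checked?

### 1.1. Comparisons and Clusters

In $\varphi_{ck}$, the variables $p$ and $q$ are fixed before the set is computed, while $x$ and $y$ vary during the computation. We call the former *global* and the latter *local*. We do not restrict statements that involve at most one local variable. We only record the set $\Gamma$ of relations that compare several local variables; above, $\Gamma=\{\sim\}$. The logic also sees the branching structure of the system: variables may denote finite histories as well as traces, and the prefix order is always available.

Take two histories of equal length, and restrict a binary relation of $\Gamma$ to pairs of executions that extend them. If the result is a finite union of rectangles, then finitely many bits from each side settle the comparison. Otherwise we say that the two histories are *linked*. The connected components of the link graph are the *clusters*. They turn out to govern decidability.

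### 1.2. Our Contributions

We study three logics. $\mathrm{SO}[\Gamma]$ has unrestricted set quantifiers. $\mathrm{FP}[\Gamma]$ has arbitrarily nested fixed points and quantifiers over sets of histories; it covers the closed-world least fixed point fragment of [FRZ26]. $\mathrm{TC}[\Gamma]$ has only transitive closure.

Our main results, Theorems 6.1 and 6.2, classify $\mathrm{FP}[\Gamma]$ and $\mathrm{SO}[\Gamma]$ for **every finite transition system and every finite set $\Gamma$ of ω-regular relations**, of any arity.

| Clusters | Traces | $\mathrm{TC}[\Gamma]$ | $\mathrm{FP}[\Gamma]$ | $\mathrm{SO}[\Gamma]$ |
|---|---|---|---|---|
| bounded | countably many | decidable | decidable | decidable |
| bounded | uncountably many | decidable | decidable | undecidable |
| unbounded | any number | undecidable* | undecidable | undecidable |

*Table 1. Model-checking on a fixed system. The starred entry assumes that $\Gamma$ consists of Boolean combinations of safety relations.*

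The classification has three consequences.

- **A complete algorithm.** A single algorithm decides $\mathrm{FP}[\Gamma]$ on every system on which any algorithm does. It covers, for example, common knowledge between two agents under any finite-state pattern of message loss, where fixed point iteration need not terminate.
- **The unrestricted logic.** On a fixed system, closed-world Hyper²LTL is decidable exactly when the set of traces has finitely many limit points (Corollary 6.3).
- **Rabin's theorem is optimal for automatic expansions.** An expansion of the full tree by automatic relations is either interpretable in the binary tree, or its theory is undecidable already for transitive closure logic (Corollary 6.4).

For decidability, we fold the system into a tree whose branches carry the traces. The monadic theory of sets of branches is undecidable. However, we show that every fixed point is a Boolean combination of a computable number of $G_\delta$ sets, and Rabin's theorem handles such sets. For undecidability, we show that the relations either reveal when linked histories have equal length, or can be used to write column numbers into the tails of traces. Both cases yield grids.

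### 1.3. Outline

Section 2 defines the logics, and Section 3 defines clusters. Sections 4 and 5 treat bounded and unbounded clusters. Section 6 derives the classification. We discuss related work in Section 7 and open problems in Section 8.

## 2. Preliminaries

Let $\Sigma$ be a finite alphabet with at least two letters, typically $2^{\mathrm{AP}}$. A finite transition system $\mathfrak T$ is a finite $\Sigma$-labeled graph with at least one initial vertex and no dead ends. Its set of traces $\mathrm{Tr}(\mathfrak T)\subseteq\Sigma^\omega$ is closed and ω-regular.

A *history* is a finite prefix $h$ of a trace. Let $\#$ be a fresh letter and $\Delta=\Sigma\cup\{\#\}$. As an element of $\Delta^\omega$, the history $h$ is written $h\#^\omega$. An *execution* is a trace or a history, and $U\subseteq\Delta^\omega$ is the set of executions. It is again closed and ω-regular. We write $x\sqsubseteq y$ if $x=y$ or $x$ is a history that is a prefix of $y$.

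A relation is *ω-regular* if it is accepted by an automaton reading its arguments in parallel. Every quantifier-free HyperLTL formula defines such a relation. An *obligation* is a Boolean combination of closed ω-regular relations, that is, of safety relations. All relations are understood to be restricted to $U$.

### 2.1. The Logics

Formulas are given by the grammar

$$\varphi::=S(x_1,\dots,x_k)\mid x\in X\mid\neg\varphi\mid\varphi\vee\varphi\mid\exists x.\,\varphi\mid\exists X.\,\varphi\mid\exists^{h}X.\,\varphi\mid[\mathrm{lfp}\,X,x.\ \varphi](y).$$

Here $S$ is an ω-regular relation, $x$ ranges over $U$, and $X$ ranges over subsets of $U$. The quantifier $\exists^h$ ranges over sets of histories. In the last construct, $X$ must occur positively in $\varphi$. It states that $y$ is in the least fixed point of $X\mapsto\{x\mid\varphi\}$. The formula $\varphi$ may have further free variables.

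The last three constructs are *set binders*. An element variable is *local* if it is bound by a set binder or within its scope, and *global* otherwise. A *comparison* is an atom with at least two distinct local variables. Let $\Gamma$ be a finite set of ω-regular relations.

- $\mathrm{SO}[\Gamma]$ consists of the formulas whose comparisons use only $\sqsubseteq$ and relations in $\Gamma$.
- $\mathrm{FP}[\Gamma]$ is its fragment without $\exists X$.
- $\mathrm{TC}[\Gamma]$ is the fragment whose only set binders are fixed points expressing the reflexive transitive closure of a binary relation, as in $\varphi_{ck}$.

**Remark 2.1.** If the atoms are given in LTL, this is Hyper²LTL under the closed-world semantics of [FRZ26], evaluated on the system in which every run may stop. Conversely, a closed-world Hyper²LTL sentence is in $\mathrm{SO}[\Gamma]$, where $\Gamma$ contains its quantifier-free part. A closed-world sentence of the least fixed point fragment is in $\mathrm{FP}[\Gamma]$, where $\Gamma$ contains its step formulas: substitute the fixed point definitions for the set variables.

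Our lower bounds for these three logics use only $\Gamma$, $\sqsubseteq$, and the predicates "$x$ is a history ending in $a$". From these, first-order logic defines equality, the lexicographic order, and appending a fixed word to a history. Transitive closure defines the length of a history modulo a constant. It also defines the relation $x=hy$ between a history $h$ and an execution $x$, for each fixed ultimately periodic $y\in\Delta^\omega$.

Finally, $\exists^h$ can simulate quantification over finite subsets of $U$. Such a set is determined by its histories and by the set of prefixes of its traces.

### 2.2. Problem Statement

Model-checking a logic *on* $\mathfrak T$ is the following problem: given a sentence of the logic, is it true over the executions of $\mathfrak T$? We ask for which pairs $(\mathfrak T,\Gamma)$ this problem is decidable.

### 2.3. Automata and Monadic Logic

We use the standard theory of automata on infinite words and trees [Tho97, PP04]. The ω-regular relations are effectively closed under first-order operations, and each nonempty one contains an ultimately periodic tuple. They are the relations definable in monadic second-order logic (MSO) on words, and they have deterministic Muller automata. *Automatic* relations are their counterparts on finite words.

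MSO on labeled infinite trees translates effectively into parity tree automata, and is decidable on the full tree [Rab69]. Parity games are positionally determined.

## 3. The Clusters of a Transition System

Let $R\subseteq A_1\times\dots\times A_k$ and $I\subseteq\{1,\dots,k\}$. The *$I$-row* of $\bar a\in\prod_{l\in I}A_l$ is the set of tuples $\bar b\in\prod_{l\notin I}A_l$ with $(\bar a,\bar b)\in R$. Having the same $I$-row is the *row equivalence*. We say that $R$ *splits along* $I$ if there are finitely many $I$-rows. Equivalently, $R$ is a finite union of products of a set of $I$-tuples with a set of complementary tuples.

The following is a form of a result in [CKL01].

**Lemma 3.1.** *The sets along which $R$ splits form a Boolean algebra.*

*Proof.* Closure under complement is clear. Let $R$ split along $I$ and $J$. Write tuples as $(a,b,c,d)$, with parts indexed by $I\cap J$, $I\setminus J$, $J\setminus I$ and the rest. Choose $(c_1,d_1),\dots,(c_n,d_n)$ representing all rows along the complement of $I$.

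Suppose $(a,c_i)$ and $(a',c_i)$ have the same $J$-row for every $i$. Then $R(a,b,c_i,d_i)\Leftrightarrow R(a',b,c_i,d_i)$ for all $b$ and $i$. So $a$ and $a'$ have the same $(I\cap J)$-row. Hence there are finitely many such rows. ∎

We call the atoms of this algebra the *blocks* of $R$. Thus $R$ splits along $I$ exactly when $I$ is a union of blocks.

A *node* is a finite prefix, over $\Delta$, of a word in $U$. The *cone* $U_u$ of a node $u$ is the set of words in $U$ that begin with $u$. Nodes without $\#$ are histories.

**Definition 3.2.** Let $R\in\Gamma$ have arity $k$, and let $u_1,\dots,u_k$ be nodes of equal length. Suppose $i$ and $j$ lie in the same block of the restriction of $R$ to $U_{u_1}\times\dots\times U_{u_k}$, and $u_i\ne u_j$. Then $u_i$ and $u_j$ are *linked*. The *clusters* of $(\mathfrak T,\Gamma)$ are the connected components of the link graph. They are *bounded* if some number bounds all their sizes.

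For each $R\in\Gamma$ we fix a deterministic Muller automaton that also tracks, in each coordinate, a deterministic automaton for the nodes. The state $q$ reached on nodes $u_1,\dots,u_k$ then determines the product $\prod_l u_l^{-1}U$ and the residual relation $R_q$ on it. We only consider states reached in this way.

**Lemma 3.3.**

1. *Prefixes of equal length of two nodes in one cluster lie in one cluster.*
2. *Nodes containing $\#$ have no links, and adding $\sqsubseteq$ to $\Gamma$ creates no links.*
3. *The link relation is effectively automatic. Hence one can decide whether all clusters have size at most a given $b$.*

*Proof.* (1) Splitting is preserved when the cones shrink. So the prefixes of equal length of linked nodes are equal or linked.

(2) The cone of a node containing $\#$ is a singleton, so its coordinate is a block by itself. If $u\neq v$ have equal length and $\sqsubseteq$ meets $U_u\times U_v$, then $u$ contains $\#$.

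(3) It is decidable whether a binary ω-regular relation has finitely many rows [LS19]. So we can compute the blocks of each $R_q$, and these determine the links. The size bound is a first-order property of the link graph. ∎

**Example 3.4.** Two agents try to send each other their entire view in every round. The proposition $r^i$ says that agent $i$ receives its message. Any system over $\{r^1,r^2\}$ describes a finite-state pattern of message loss. Agent 1 cannot distinguish the traces $x$ and $y$ if

$$\mathbf G(r^1_x\leftrightarrow r^1_y)\ \wedge\ \mathbf G\big(\neg(r^2_x\leftrightarrow r^2_y)\to\mathbf X\mathbf G\neg r^1_x\big),$$

and symmetrically for agent 2. On the cones of two distinct histories of equal length, this relation is empty or says that agent 1 receives nothing further on either trace. That is a rectangle. So **there are no links**.

Common knowledge is nevertheless not a bounded iteration. Allow all loss patterns, and consider the trace in which all messages arrive for $n$ rounds and none afterwards. It is connected to the trace without deliveries, but only by chains of length at least $n$.

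**Example 3.5.** The running example of [BFFM23] has, among others, the histories $a^ic^j$ and $a^ibc^j$ for $i,j\geq1$. Each can be continued by exactly the words in $c^*d^\omega\cup\{c^\omega\}$. One agent observes $a$ and $d$, and the other observes $c$ and $d$.

The first agent links $a^ic^{j+1}$ to $a^ibc^j$, and the second links $a^ibc^j$ to $a^{i+1}c^j$. In both cases the residual is equality on an infinite set. So this four-vertex system has unbounded clusters.

## 4. Model-Checking with Bounded Clusters

In this section we prove the positive half of the classification.

**Theorem 4.1.** *If the clusters of $(\mathfrak T,\Gamma)$ are bounded, then every $\mathrm{FP}[\Gamma]$ formula without free set variables defines an ω-regular relation. An automaton for it can be computed from $\mathfrak T$, $\Gamma$ and the formula. If $\mathrm{Tr}(\mathfrak T)$ is countable, the same holds for $\mathrm{SO}[\Gamma]$.*

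### 4.1. Folding the System into a Tree

Let $D$ be a finite set of directions. MSO on the tree $D^*$ can speak about a branch in $D^\omega$ through its set of prefixes.

Call $S\subseteq(D^\omega)^k$ *unlinked* if, for all $c_1,\dots,c_k\in D^*$ of equal length and every $i$, the restriction of $S$ to $\prod_j c_jD^\omega$ splits along $\{j\mid c_j=c_i\}$. Unlinked relations are closed under Boolean operations. They are also closed under *sections*, which fix the values of some coordinates.

**Lemma 4.2.** *Every unlinked ω-regular relation is effectively definable in MSO on $D^*$.*

*Proof.* By induction on $k$, we construct a formula $\theta_S(c,\bar x)$ that holds for $\bar x=(cy_1,\dots,cy_k)$ exactly when $\bar y\in S$. Fix a deterministic automaton for $S$. If all $x_j$ are equal, the formula simulates it along that branch. This covers $k=1$.

Otherwise let $c'$ be the longest common prefix of the $x_j$, and let $a_j$ be the next letter of $x_j$. MSO can determine the state $q$ reached by reading the path from $c$ to $c'$ in all coordinates. Let $S'$ be the set of tuples accepted from $q$ whose $j$-th word begins with $a_j$ for all $j$. There are finitely many possible relations $S'$. Each is unlinked and splits along the nonempty proper subset $I=\{j\mid a_j=a_1\}$.

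Write $S'$ as the finite union of the products $A\times B$, where $A$ is a class of the row equivalence and $B$ is its row. We can compute ultimately periodic representatives for the classes on both sides, by repeatedly choosing one outside the classes found so far. Then $B$ is a section of $S'$ at a representative, and $A$ is a Boolean combination of such sections. Both are ω-regular, unlinked and of smaller arity.

The formula now takes the disjunction, over these products, of $\theta_A$ and $\theta_B$ evaluated at $c'$. ∎

**Lemma 4.3.** *Let all clusters have size at most $b$. One can compute a set $D$ and an injection $x\mapsto(\iota(x),\beta(x))$ from $U$ into $\{1,\dots,b\}\times D^\omega$ with ω-regular graph, such that the relations*

$$R^{\bar\imath}=\{(\beta(x_1),\dots,\beta(x_k))\mid R(\bar x)\text{ and }\iota(x_j)=i_j\text{ for all }j\},\qquad R\in\Gamma\cup\{\sqsubseteq\},$$

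*are effectively definable in MSO on $D^*$.*

*Proof.* By Lemma 3.3(1), the clusters form a tree. Each cluster has at most $b|\Delta|$ children, which we number in the lexicographic order of their least members. This gives every cluster an address in $D^*$, where $D=\{1,\dots,b|\Delta|\}$.

Two nodes lie in one cluster if they are joined by at most $b$ links. So this relation is automatic, and a finite automaton computes the number of the cluster of a node. Let $\beta(x)$ be the branch whose prefixes are the addresses of the clusters of the prefixes of $x$. Its graph is ω-regular.

Distinct executions eventually have distinct prefixes, so each fiber of $\beta$ has at most $b$ elements. Let $\iota(x)$ be the lexicographic rank of $x$ in its fiber. This is first-order definable from ω-regular relations.

It remains to show that $R^{\bar\imath}$ is unlinked. Let $c_1,\dots,c_k$ be addresses of equal length, and let $I=\{j\mid c_j=c_i\}$. Choose a node $u_j$ from the cluster at each $c_j$. By the definition of links, $I$ is a union of blocks of the restriction of $R$ to $\prod_jU_{u_j}$. So this restriction is a finite union of products along $I$.

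There are finitely many choices of the $u_j$. Restricting $\iota$ and applying $\beta$ in each coordinate preserves products. Hence $R^{\bar\imath}$ is unlinked, and Lemma 4.2 applies. ∎

### 4.2. Definable Sets of Branches

Let $D^{\le\omega}=D^*\cup D^\omega$, with the prefix order and predicates for the last letter. MSO on this structure quantifies over arbitrary sets of branches, and it is undecidable [She75, GS82]. Still, the sets it defines are simple.

For $P\subseteq D^*$, let $\lim P$ be the set of branches with infinitely many prefixes in $P$. These are exactly the $G_\delta$ sets. The next lemma is an application of Shelah's composition method [She75].

**Lemma 4.4.** *From an MSO formula $\varphi(x,Z_1,\dots,Z_m)$ over $D^{\le\omega}$ one can compute a number $N$ with the following property. For all $Z_1,\dots,Z_m\subseteq D^{\le\omega}$, the set of branches $x$ satisfying $\varphi$ is a Boolean combination of the sets $Z_i\cap D^\omega$ and of $N$ sets of the form $\lim P$.*

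*Proof.* Treat $x$ as a singleton set, and let $r$ be the quantifier rank of the resulting formula.

A *segment* is a partial order with the unary predicates at hand and an additional marked subset. The product of a finite or infinite sequence of segments is their disjoint union, with the marked elements of each factor placed below all elements of later factors. Winning strategies in the $r$-round MSO Ehrenfeucht–Fraïssé games on the factors combine into one on the product. So the rank-$r$ types of segments form a finite ω-semigroup, whose size has a computable bound.

For $c\in D^*$ and $a\in D$, let $B(c,a)$ be the segment consisting of $c$, which is marked, and the subtrees $ca'D^{\le\omega}$ for $a'\ne a$. It inherits the predicates $Z_i$.

The structure $(D^{\le\omega},\bar Z,x)$ is the product of the segments $B(c,a)$ along $x$, followed by the single point $x$. So the truth of $\varphi$ depends only on which $Z_i$ contain $x$ and on the sequence of types of these segments. For each of the $2^m$ membership patterns, the set of accepted type sequences is recognized by the ω-semigroup. One deterministic automaton, with a Muller condition for each pattern, therefore recognizes all of them. Its number of states has a computable bound $N$.

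For a state $s$, let $P_s$ be the set of $c\in D^*$ such that the automaton is in state $s$ after reading the types along the path to $c$. The Muller conditions are Boolean combinations of the conditions $x\in\lim P_s$. ∎

The proof does not compute the automaton. We will only need the bound on its size.

### 4.3. Eliminating Set Binders

*Proof of Theorem 4.1.* By Lemma 3.3(3), we can search for a bound $b$. Take $\iota$ and $\beta$ from Lemma 4.3.

It suffices to treat an outermost subformula $\chi(\bar p)$ that begins with a set binder, because the rest of the formula is first-order. Its free variables $\bar p$ are global. We introduce local copies of them, using atoms $x=p$. After this, every atom in $\chi$ is a membership of a local variable, a relation of $\Gamma\cup\{\sqsubseteq\}$ on local variables, or an atom $S(x,\bar p)$ with one local variable.

**Translation into MSO on $D^{\le\omega}$.** Let $t_{\bar p}$ be the tree $D^*$ in which every vertex of depth $n$ is labeled by the $n$-th letters of $\bar p$. Represent an execution $x$ by $(\iota(x),\beta(x))$. Represent a set of executions by $b$ sets of branches, its *components*. The index $\iota(x)$ is handled by finite case distinctions.

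The comparisons are definable in MSO on $t_{\bar p}$ by Lemma 4.3. The image of $U$ and the atoms $S(x,\bar p)$ are definable by running an automaton along $\beta(x)$. A least fixed point is the intersection of all prefixed points. Hence every subformula of $\chi$ translates effectively into MSO on $D^{\le\omega}$, with the labels as parameters. We use this translation only to apply Lemma 4.4.

**Translation into MSO on $D^*$.** An *$n$-code* for a set of branches consists of sets $P_1,\dots,P_n\subseteq D^*$ and a Boolean combination of $\lim P_1,\dots,\lim P_n$ equal to that set. MSO on $D^*$ can quantify over $n$-codes and test membership of a branch in the coded set.

Let $\varphi$ be a subformula of $\chi$, and assign a number $n_X$ to each of its free set variables $X$. By induction on $\varphi$, we construct an MSO formula over $t_{\bar p}$ that is equivalent to $\varphi$ whenever the components of each $X$ are given by $n_X$-codes. Atoms, Boolean operations and element quantifiers are immediate.

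For $\exists^hX$, the components of $X$ are countable. They are complements of $G_\delta$ sets and so have 1-codes. We quantify over $b$-tuples of 1-codes that describe sets of histories. If $\mathrm{Tr}(\mathfrak T)$ is countable, then $U$ is countable, and the same argument handles $\exists X$.

For $[\mathrm{lfp}\,X,x.\ \varphi'](y)$, apply Lemma 4.4 to the first translation. Each component of the fixed point is a Boolean combination of:

- a computable number of sets $\lim P$,
- the components of the free set variables, and
- the singletons of the free local variables.

Singletons are $G_\delta$, and the labels contain no branches. So we can compute an $n$ such that the components of the fixed point have $n$-codes, whatever the values of the free variables and of $\bar p$.

The least fixed point is a prefixed point and is contained in every prefixed point. It is therefore the intersection of those prefixed points whose components have $n$-codes. The induction hypothesis for $\varphi'$, with $n_X=n$, lets us express this.

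**Back to words.** We now have a parity tree automaton, with state set $Q$, that accepts $t_{\bar p}$ exactly when $\chi(\bar p)$ holds. All subtrees of $t_{\bar p}$ at one depth are equal. So the acceptance game can be played on $\mathbb N\times Q$.

A positional strategy in this game is a labeling of the word $\bar p$ by a finite alphabet. That it is winning is expressible in MSO on words. Hence $\chi$ defines an effectively ω-regular relation. ∎

## 5. Model-Checking with Unbounded Clusters

We now prove the converse.

**Theorem 5.1.** *If the clusters of $(\mathfrak T,\Gamma)$ are unbounded, then model-checking $\mathrm{FP}[\Gamma]$ on $\mathfrak T$ is undecidable. If $\Gamma$ consists of obligations, then model-checking $\mathrm{TC}[\Gamma]$ on $\mathfrak T$ is undecidable.*

A *grid* is a set with two total preorders such that each class of the first meets each class of the second in exactly one element. This is a first-order condition. Its *size* is the smaller of the two numbers of classes.

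**Lemma 5.2.** *Suppose fixed formulas define finite grids of unbounded size as their parameters vary. Then model-checking is undecidable for every logic that contains these formulas, can quantify their parameters, and is effectively closed under first-order operations and transitive closure.*

*Proof.* Take a two-counter machine with states $0,\dots,r-1$ and initial state $0$. Represent the configuration $(q,c_1,c_2)$ by the point $(rc_1+q,c_2)$. Coordinates are counted in immediate successors from the least classes.

A step of the machine moves a constant distance. It tests for zero and for the residue of the first coordinate, which is definable by transitive closure. Now state that, for some parameters, the formulas define a grid in which a halting configuration is reachable from $(0,0)$. This holds exactly when the machine halts. ∎

We will also use the following observation twice.

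> **Gap principle.** Let $t_1,\dots,t_k$ be integers with $|t_i-t_j|>kL$. Then there are a number $\ell$ and a set $J$ containing exactly one of $i,j$, such that $t_l\le\ell$ for $l\in J$ and $t_l>\ell+L$ for $l\notin J$.

### 5.1. Two Ways of Having Infinitely Many Rows

Let $B\subseteq(\Delta^p)^\omega$ be closed and ω-regular. Let $\equiv$ be an ω-regular equivalence of infinite index on $B$. Call $\equiv$ *finitary* if, for some ultimately periodic $z$, the words $wz\in B$ meet infinitely many classes.

For example, equality on $\{0,1\}^\omega$ is finitary, while equality from some position on is not. Superscripts below denote coordinates.

**Lemma 5.3.** *Suppose $\equiv$ is not finitary.*

1. *There are words $e_1,e_2,\dots$ such that each coordinate sequence $(e_t^l)_t$ is constant or lexicographically strictly monotone, with the following property. For all $m$ and $n$ there are finite words $w_0,\dots,w_m$ of equal length such that:*
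   - *for $s,s'\le m$ and $t,t'\le n$, we have $w_se_t\in B$, and $w_se_t\equiv w_{s'}e_{t'}$ if and only if $t=t'$;*
   - *$w_0^l,\dots,w_m^l$ are pairwise distinct whenever $(e_t^l)_t$ is not constant.*
2. *Some class of $\equiv$ is not $G_\delta$.*

*Proof.* Take a deterministic automaton for $\equiv$. For a prefix $w$ of a word in $B$, let $r(w)$ be the state reached on $(w,w)$. This state determines $w^{-1}B$ and the equivalence $x\equiv_wy\Leftrightarrow wx\equiv wy$ on it. Call the state *wide* if $\equiv_w$ has infinite index. In the following, runs always read pairs of equal letters.

The initial state is wide, and predecessors of wide states are wide. Choose $u$ such that $r(u)$ is wide and can be reached back from every wide state reachable from it. Call $v$ a *loop* if $r(uv)=r(u)$.

Let $Y$ be the set of $x\in u^{-1}B$ along which the run from $r(u)$ visits only wide states. It is closed and ω-regular. Every prefix of a word in $Y$ extends to a loop, and $vY\subseteq Y$ for every loop $v$.

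Choose ultimately periodic representatives for the finitely many classes at each state that is not wide. If $x\in u^{-1}B\setminus Y$, then $ux$ is equivalent to a word ending in one of these representatives. Since $\equiv$ is not finitary, such words meet finitely many classes. So $uY$ meets infinitely many classes.

Choose ultimately periodic $e_1,e_2,\dots\in Y$ that are pairwise inequivalent under $\equiv_u$. Then

$$uve_t\not\equiv uve_{t'}\qquad\text{for every loop }v\text{ and all }t\ne t'.\tag{1}$$

By Ramsey's theorem, we may assume that each coordinate sequence is constant or strictly monotone.

*Proof of (1).* Take prefixes of $e_1$ and $e_2$ that differ in every non-constant coordinate. Extend them to loops, and take powers to obtain loops $v_0,v_1$ of equal length.

Color each $v\in\{v_0,v_1\}^j$ by the classes of $uve_1,\dots,uve_n$. Since $\equiv$ is not finitary, the number of colors is bounded independently of $j$. For large $j$, some $m+1$ words $v$ have the same color. The corresponding words $uv$ are the required $w_s$, by equation (1).

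*Proof of (2).* Color every loop $v$ by the classes of $uve_1$ and $uve_2$. There are finitely many colors.

There are a color $(K_1,K_2)$ and a loop $v_*$ such that, for every loop $v$, some loop $v_*vv'$ has this color. Otherwise we could exclude the colors one at a time by appending loops, and arrive at a loop without a color.

Both $K_1$ and $K_2$ are then dense in the compact set $uv_*Y$. They are disjoint by equation (1). By the Baire category theorem, they cannot both be $G_\delta$. ∎

The *row equivalences of $\Gamma$* are those of the residuals $R_q$, for $R\in\Gamma$, along the sets along which $R_q$ does not split. There are finitely many of them. We distinguish whether or not all are finitary.

### 5.2. The Finitary Case

Here a finite table of values of a relation certifies that two histories have nearly the same length.

**Lemma 5.4.** *If all row equivalences of $\Gamma$ are finitary and the clusters are unbounded, then model-checking $\mathrm{TC}[\Gamma]$ on $\mathfrak T$ is undecidable.*

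*Proof.* **Test tuples.** For each $R\in\Gamma$, state $q$, and set $J$ along which $R_q$ does not split, fix a word $z$ witnessing that the row equivalence is finitary.

Let $\sigma$ be the number of distinct suffixes of the coordinates of all these words. Let $k$ bound the arities, let $n_Q$ bound the sizes of the automata, and put $N=n_Q\sigma^k$.

For each $(R,q,J)$, choose $N+1$ words $wz$ with distinct $J$-rows. For each two of them, choose an ultimately periodic complementary tuple that lies in exactly one of their rows. Let $L$ bound the lengths of all chosen prefixes $w$. Let $W_{R,q}$ be the finite set of tuples obtained by combining a chosen $wz$ with a chosen complementary tuple, for any $J$.

For a tuple $\bar h$ of histories, of possibly different lengths, let $\mathrm{Test}_{R,q}(\bar h)$ state the following:

> for every $\bar y\in W_{R,q}$, all words $h_ly_l$ are executions, and they satisfy $R$ if and only if $\bar y\in R_q$.

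This is expressible in $\mathrm{TC}[\Gamma]$. If the nodes $\bar u$ lead to $q$, then the test holds for the histories obtained from $\bar u$ by deleting all $\#$.

**The test bounds differences in length.** Suppose $\mathrm{Test}_{R,q}(\bar h)$ holds and $i,j$ lie in one block of $R_q$. We claim that $\big||h_i|-|h_j|\big|\le kL$.

Otherwise, apply the gap principle to the lengths, obtaining $\ell$ and $J$. Since $J$ separates $i$ from $j$, the residual $R_q$ does not split along $J$. Consider the test tuples chosen for $J$, prefixed by $\bar h$.

In the coordinates outside $J$, the first $\ell+L$ letters lie within $h_l$, so they are the same for all these tuples. In the coordinates in $J$, the remainder after $\ell+L$ letters is a suffix of a coordinate of $z$.

To each of the $N+1$ words $wz$, assign the state of the automaton after $\ell+L$ letters, together with these remainders. There are at most $N$ possible values, so two words receive the same one. They are then indistinguishable by all the chosen complementary tuples. This contradicts the test.

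**An equal-length relation.** Relate $h$ to $h'$ if both of the following hold:

- they occur as $h_i$ and $h_j$ in a tuple passing some $\mathrm{Test}_{R,q}$, with $i,j$ in one block of $R_q$;
- their lengths agree modulo $kL+1$.

By the claim, related histories have equal length. Linked histories are related. Let $E_0$ be the reflexive transitive closure of this symmetric relation. Let $E(h,h')$ hold if every prefix of either history is $E_0$-related to a prefix of the other.

Then $E$ is a $\mathrm{TC}[\Gamma]$-definable equivalence on histories. It relates only histories of equal length. It is inherited by prefixes of equal length, and by Lemma 3.3(1) each cluster of histories lies within one class.

**Grids.** Take histories $c'\sqsubseteq c$ as parameters. Let $C$ be the $E$-class of $c$. Let $C'$ be the set of prefixes of members of $C$ that are $E$-related to $c'$; these are the prefixes of length $|c'|$.

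For $g\in C'$, let $\lambda(g)$ be the lexicographically least member of $C$ extending $g$. Put

$$V=\{h\mid g\sqsubseteq h\sqsubseteq\lambda(g)\text{ for some }g\in C'\}.$$

The set $V$ consists of $|C'|$ disjoint paths, all running from length $|c'|$ to length $|c|$. The first preorder compares lengths: $h\le_1h'$ if $h$ is $E$-related to a prefix of $h'$. The second compares the starting points $g$ lexicographically. This defines a grid.

Given $m$, choose $c$ in a cluster of size at least $m|\Sigma|^m$. Then $|c|\ge m$, and we take $|c'|=|c|-m$. Each member of $C'$ has at most $|\Sigma|^m$ extensions in $C$, so $|C'|\ge m$. Lemma 5.2 applies. ∎

### 5.3. The Non-finitary Case

Here the relations may reveal nothing about lengths. Instead, we guess finitely many executions whose tails encode column numbers. The difficulty is that the information is spread over tuples, while set variables hold single executions.

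**Lemma 5.5.** *If some row equivalence of $\Gamma$ is not finitary, then model-checking $\mathrm{FP}[\Gamma]$ on $\mathfrak T$ is undecidable.*

*Proof.* Let it be the row equivalence of $R_q$ along $\{1,\dots,p\}$, and fix nodes $\bar u$ leading to $q$. With the words of Lemma 5.3(1), put

$$x^l_{s,t}=u_lw_s^le_t^l\in U\qquad(1\le l\le p).$$

We call $s$ the *line* and $t$ the *column*. A superscript $l>p$ stands for $l-p$. Call $l$ *active* if $(e^l_t)_t$ is not constant.

Let $F$ be the $2p$-ary relation stating that two $p$-tuples have the same row in the restriction of $R$ to $\prod_lU_{u_l}$. It is first-order definable. Write $F[\bar s,\bar t]$ for $F(x^1_{s_1,t_1},\dots,x^{2p}_{s_{2p},t_{2p}})$.

**Making the array homogeneous.** The array can have any number of lines and columns. By Ramsey's theorem, we may discard columns so that, for each fixed $\bar s$, the truth of $F[\bar s,\bar t]$ depends only on the order type of $\bar t$.

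For each line $s\ge1$, the choice $\bar s=(s,\dots,s,0,\dots,0)$, with $p$ entries of each kind, then determines a relation on $\mathbb N^{2p}$ that depends only on order types. There are finitely many such relations.

Discarding lines, we find one relation $f$ with the following property. For arbitrarily large $m$, there is a homogeneous array with lines $0,\dots,m$ and columns $1,\dots,m$ in which every line $s\ge1$ determines $f$.

We have $f(t,\dots,t,t',\dots,t')$ if and only if $t=t'$. So $f$ does not split along $\{1,\dots,p\}$, and some block of $f$ contains indices $i\le p<j$. Both are active, because $f$ does not depend on inactive coordinates.

Choose $L$ such that, for every $J$ separating $i$ from $j$, the restriction of $f$ to $\{0,\dots,L-1\}^{2p}$ has more than $(2p)^{2p}$ distinct $J$-rows. We consider only $m>2p+L$.

**Comparing columns.** Take the finite sets $X_l=\{x^l_{s,t}\mid s,t\}$ as parameters. For active $l$, the elements $x^l_{s,t}$ are pairwise distinct. Each line is a lexicographic interval of $X_l$ and is ordered monotonically by $t$.

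With further parameters marking the first element of each line, we can therefore define the partial map $a\mapsto a+1$ that moves to the next column. For inactive $l$, put $a+1=a$.

For $\bar a$ with $a_l\in X_l$, let $\mathrm{Test}(\bar a)$ state the following:

> for all $\bar d\in\{0,\dots,L-1\}^{2p}$, the elements $a_l+d_l$ exist, and they satisfy $F$ if and only if $f(\bar d)$.

The test holds for the tuple with $a_l=x^l_{s,t}$ for $l\le p$ and $a_l=x^l_{0,t}$ for $l>p$, whenever $s\ge1$ and $t\le m-L$.

Conversely, let $\bar a$ pass the test. Write $a_l=x^l_{s_l,t_l}$, taking $t_l=1$ for inactive $l$. We claim that $|t_i-t_j|\le2pL$.

Otherwise the gap principle gives a set $J$ separating $i$ from $j$. The order type of $\bar t+\bar d$ is then determined by the order types of its $J$-part and of its complementary part. By homogeneity, the relation $\{\bar d\mid F[\bar s,\bar t+\bar d]\}$ has at most one $J$-row for each order type of the $J$-part. That is at most $(2p)^{2p}$ rows. By the test, this relation is the restriction of $f$, which contradicts the choice of $L$.

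**Grids.** Add parameters for line $0$ of $X_j$, for the residues of the columns of $X_i$ and $X_j$ modulo $2pL+1$, and for

$$V=\{x^i_{s,t}\mid 1\le s\le m,\ t\le m-L\}.$$

For $a\in V$, call an element $a'$ in line $0$ of $X_j$ its *partner* if they have the same residue and occur as $a_i$ and $a_j$ in a tuple passing the test. By the above, the unique partner of $x^i_{s,t}$ is $x^j_{0,t}$.

Order $V$ first by the lexicographic order of the lines, and second by the lexicographic order of the partners. This defines a grid of size $m-L$. All parameters are finite subsets of $U$, so $\mathrm{FP}[\Gamma]$ can quantify them. Lemma 5.2 applies. ∎

*Proof of Theorem 5.1.* The first statement follows from Lemmas 5.4 and 5.5.

For the second, let $R$ be an obligation. Then $R_q$ and its complement are both $F_\sigma$. For fixed $\bar a$, the set of tuples whose row differs from that of $\bar a$ is the projection of an $F_\sigma$ subset of a compact space. It is therefore $F_\sigma$.

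So every class of every row equivalence of $\Gamma$ is $G_\delta$. By Lemma 5.3(2), all these equivalences are finitary, and Lemma 5.4 applies. ∎

## 6. The Decidability Frontier

Theorems 4.1 and 5.1 together give the classification for fixed points.

**Theorem 6.1.** *Let $\mathfrak T$ be a finite transition system and $\Gamma$ a finite set of ω-regular relations. Model-checking $\mathrm{FP}[\Gamma]$ on $\mathfrak T$ is decidable if and only if the clusters of $(\mathfrak T,\Gamma)$ are bounded. If $\Gamma$ consists of obligations, the same holds for $\mathrm{TC}[\Gamma]$.*

The algorithm of Theorem 4.1 is uniform and finds the bound itself. It therefore halts on every $\mathrm{FP}[\Gamma]$ sentence whenever model-checking $\mathrm{FP}[\Gamma]$ on $\mathfrak T$ is decidable at all.

In particular, it decides the fixed point logic for every system in Example 3.4. On the system of Example 3.5, no algorithm decides even the transitive closure logic.

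Unrestricted set quantifiers meet exactly one further obstacle.

**Theorem 6.2.** *Model-checking $\mathrm{SO}[\Gamma]$ on $\mathfrak T$ is decidable if and only if the clusters of $(\mathfrak T,\Gamma)$ are bounded and $\mathrm{Tr}(\mathfrak T)$ is countable.*

*Proof.* By Theorems 4.1 and 5.1, it remains to show undecidability when $\mathrm{Tr}(\mathfrak T)$ is uncountable.

In that case, a deterministic automaton for the histories has a state with two distinct loops of equal length. Otherwise each of its nontrivial strongly connected components would be a single cycle, leaving countably many runs. So $\mathrm{Tr}(\mathfrak T)$ contains a set $u\{v,w\}^\omega$ with $v\neq w$ and $|v|=|w|$. This set is definable by transitive closure.

Order it lexicographically. Remove its two endpoints and every element that has an immediate successor. What remains is a definable copy of $(\mathbb R,<)$. The MSO theory of this order is undecidable, by Shelah [She75] under the continuum hypothesis and by Gurevich and Shelah [GS82] in ZFC. ∎

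Next we consider the logic of [FRZ26] itself, with no histories and no restriction on comparisons. A trace is a *limit point* if each of its prefixes is shared with another trace.

**Corollary 6.3.** *Model-checking closed-world Hyper²LTL on a fixed system $\mathfrak T$ is decidable if and only if $\mathrm{Tr}(\mathfrak T)$ has finitely many limit points.*

*Proof.* Suppose there are finitely many limit points. Then $\mathrm{Tr}(\mathfrak T)$ is countable. A sentence lies in $\mathrm{SO}[\Gamma]$ for a set $\Gamma$ of relations on traces. A node whose cone contains finitely many traces has no links. Every other cone contains a limit point, by compactness. So the clusters are bounded, and Theorem 4.1 applies.

Conversely, let $\alpha_1,\dots,\alpha_m$ be distinct limit points. Let $N$ be the size of a deterministic automaton for the histories. Within any $N$ consecutive positions, some trace branches off $\alpha_i$. Otherwise the run on $\alpha_i$ would close a cycle without exits, and $\alpha_i$ would be isolated.

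Take consecutive windows $W_1,\dots,W_{2m}$ of length $N$, beginning after all the $\alpha_i$ have diverged. For $1\le j\le m$, choose a trace $x_{1,j}$ branching off $\alpha_1$ in $W_{2j-1}$. For $i>1$, choose $x_{i,j}$ branching off $\alpha_i$ in $W_{2j}$. Take $\{x_{i,j}\}$, $\{\alpha_i\}$ and $\alpha_1$ as parameters.

LTL can compare the positions at which two pairs of traces first differ. So we can recover $\alpha_i$ from $x_{i,j}$, as the one with the longest common prefix, and we can compare branching times.

Order the $x_{i,j}$ first by the lexicographic order of the $\alpha_i$. Order them second by inclusion of the sets of traces $x_{1,j'}$ that branch off no later than they do. This is a grid of size $m$, and Lemma 5.2 applies. ∎

The classification also has a consequence outside of hyperlogics. Let $\mathfrak A$ be the full tree $\Sigma^*$, with its successor functions and prefix order, expanded by a finite set $\Gamma$ of automatic relations. Its clusters are those of the system with all traces in $\Sigma^\omega$, with $\Gamma$ read as a set of relations on histories.

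**Corollary 6.4.** *The following are equivalent.*

1. *The MSO theory of $\mathfrak A$ is decidable.*
2. *The theory of $\mathfrak A$ in first-order logic with transitive closures of binary relations is decidable.*
3. *The clusters are bounded.*
4. *$\mathfrak A$ is MSO-interpretable in the infinite binary tree.*

*Proof.* Rabin's theorem gives (4)⇒(1), and (1)⇒(2) is immediate.

For (2)⇒(3), only tuples of histories have nonempty rows. So every row equivalence is finitary, witnessed by the tuple with $\#^\omega$ in each coordinate, and all test words end in $\#^\omega$. The proof of Lemma 5.4 then refers only to histories.

For (3)⇒(4), represent $h\in\Sigma^*$ by the address of the singleton cluster $\{h\#\}$. These addresses form a regular subset of $D^*$. The branch $\beta(h\#^\omega)$ is this address followed by $1^\omega$, and $\iota(h\#^\omega)=1$.

By Lemma 4.3, the prefix order and the relations of $\Gamma$ are MSO-definable on the addresses. So are the last-letter predicates, which are regular, and hence so are the successor functions. Finally, $D^*$ is interpretable in the binary tree. ∎

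Boundedness of the clusters is semi-decidable by Lemma 3.3(3). No decidable criterion could replace it.

**Proposition 6.5.** *It is undecidable whether the clusters of a given pair $(\mathfrak T,\Gamma)$ are bounded, even when $\Gamma$ consists of one binary safety relation given in LTL.*

*Proof.* It is undecidable whether the transformation $g$ computed by a given invertible Mealy automaton has finite order [Gil18, BM20].

Let $\mathfrak T$ generate the two-track traces $(x,g(x))$. Let $R$ relate two traces if the second track of the first equals the first track of the second. Identify a history with its first track.

On the cones of histories $u$ and $v$ of equal length, $R$ is empty unless $g(u)=v$. In that case it is a bijection between infinite sets. So the clusters of histories are the orbits of $g$ on finite words. They are bounded exactly when $g$ has finite order. ∎

## 7. Related Work

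Hyper²LTL and its fixed point fragment are due to Beutner et al. [BFFM23]. The complexity results and the closed-world semantics that we start from are due to Frenkel et al. [FRZ26]. Finkbeiner, Frenkel and Rohde [FFR26] determine complexity bounds on tree-shaped and acyclic systems, which have finitely many traces.

Undecidability of common knowledge combined with time goes back to van der Meyden and Shilov [MS99]. Positive results in epistemic logic rely on hierarchical observations [BDE13] or public actions [BLMR20]. Logics such as that of [BDE13] cannot compare arbitrary executions by the prefix order. They can therefore be decidable in situations where our logics are not.

The closest precedents for Theorem 4.1 are two sufficient conditions. Bozzelli, Maubert and Pinchinat [BMP15] obtain decidability for tree automata that jump along recognizable relations, and such relations have no links. Uezato and Minamide [UM13] reduce pushdown systems with stack transductions to ordinary ones when the transductions have a finite closure. Our folding is similar in spirit. We add fixed points over infinite traces and prove that the condition is necessary.

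The undecidability of the tree with the equal-level predicate is classical; see [Tho92]. Corollary 6.4 extends it to every automatic expansion that is not interpretable in the tree. It is an analogue of the characterization of groups whose Cayley graphs have a decidable MSO theory [MS85, KL05]. Bartholdi and Salo [BS22] study MSO on self-similar graphs.

Rabin [Rab69] showed that quantification over $F_\sigma$ sets of branches is decidable, and Section 4.3 reduces to this. Bojańczyk, Casares, Manthe and Parys [BCMP26] study the extension to Borel sets, which a recent preprint shows to be undecidable [Bor26]. Theorem 4.1, applied with $\Gamma=\emptyset$, shows that the extension by monadic fixed points is decidable.

The distinction in Section 5.1 is related to the analysis of ω-regular equivalences by Kaiser, Rubin and Bárány [KRB08]. The passage from tuples to single elements in Lemma 5.5 is inspired by arguments about monadic expansions in model theory [BS85, BL21].

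## 8. Conclusion

We have characterized the finite systems and ω-regular comparisons for which second-order hyperproperties can be model-checked in the presence of the prefix order. For fixed points and sets of histories, the only obstacle is unbounded clusters. For arbitrary sets, the only further obstacle is an uncountable set of traces.

Three questions remain open. First, our lower bounds apply negation to fixed points inside other fixed points. They do not cover the negation-free fixed points of the smallest fragment in [FRZ26], for which we have shown only that bounded clusters are sufficient. Second, for relations that are not obligations, we do not know the frontier for fixed points without the quantifier $\exists^h$. Third, we do not know whether a similar classification holds for asynchronous comparisons given by rational relations.
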